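# A short proof of the correspondence between inner ideals and intrinsic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bertram and Löwe relates subspaces and intrinsic subspaces of the projective geometry of a 3-graded Lie algebra to subpairs and inner ideals of its Jordan pair. We give a short proof without higher tangent bundles, fractional quadratic maps or induction on word length. Every inner ideal yields an intrinsic subspace, with no "friendliness" assumption. The remaining assertions are false as printed. We give counterexamples and prove corrected statements. For subpairs our condition is necessary and sufficient.

## 1. Setting

Let $K$ be a commutative ring in which 2 and 3 are invertible. Let $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_0\oplus\mathfrak g_{-1}$ be a graded Lie algebra over $K$ with Euler operator $E$, so that $\operatorname{ad}E$ is multiplication by $i$ on $\mathfrak g_i$. Write $\mathrm{pr}_i$ for the projections and $V=(V^+,V^-)=(\mathfrak g_1,\mathfrak g_{-1})$ for the Jordan pair. "Dually" means replacing $E$ by $-E$.

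For $x,v\in V^\pm$ and $w\in V^\mp$ put

$$e^x=1+\operatorname{ad}x+\tfrac12(\operatorname{ad}x)^2\in\operatorname{Aut}(\mathfrak g),\qquad Q(x)w=\tfrac12[x,[x,w]],$$

$$B(x,w)v=v+[x,[w,v]]+Q(x)Q(w)v .$$

The pair $(x,w)$ is *quasi-invertible* if $B(x,w)$ is bijective. This holds if and only if $B(w,x)$ is bijective [L75, 3.2–3.3].

A pair $W=(W^+,W^-)$ of submodules is a *subpair* if $Q(W^\pm)W^\mp\subset W^\pm$. By polarization this means $[W^\pm,[W^\pm,W^\mp]]\subset W^\pm$. A submodule $I\subset V^+$ is an *inner ideal* if $(I,V^-)$ is a subpair. Let $G_W$ be the group generated by $e^{W^+}$ and $e^{W^-}$, and put $G_I=G_{(I,V^-)}$ and $G=G_V$.

Call a pair $W$ of submodules *friendly in $V$* if, for each $x\in W^\pm$, the elements $w\in W^\mp$ with $(x,w)$ quasi-invertible span $W^\mp$. A Jordan pair is *friendly* in the sense of [BL] if it is friendly in itself. An inner ideal $I$ is friendly if $(I,V^-)$ is.

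**The geometry.** Let $o^\pm$ be the flag $\mathfrak g_{\mp1}\subset\mathfrak g_{\mp1}\oplus\mathfrak g_0$, and let $X^\pm=Go^\pm$. Two flags $\mathfrak f_1\subset\mathfrak f_0$ and $\mathfrak f_1'\subset\mathfrak f_0'$ are *transversal*, written $\top$, if $\mathfrak g=\mathfrak f_1\oplus\mathfrak f_0'=\mathfrak f_1'\oplus\mathfrak f_0$. The *chart* of $a\in X^\mp$ is the set $a^\top\subset X^\pm$ of flags transversal to $a$.

By the construction of this geometry [BN04, Theorem 1.6], the map $v\mapsto e^vo^\pm$ is a bijection from $V^\pm$ onto $(o^\mp)^\top$. We identify these two sets. Transport by $G$ makes every chart an affine space, and $G$ acts by affine maps between charts.

The following definitions are those of [BL, 2.1–2.2]. An affine subspace means a coset of a submodule.

- A *subspace* $\mathcal Y$ is a pair of subsets $\mathcal Y^\pm\subset X^\pm$ such that $\mathcal Y^\pm\cap a^\top$ is a nonempty affine subspace for every $a\in\mathcal Y^\mp$. If $\mathcal Y$ contains the base point $(o^+,o^-)$, its *affine part* is the pair of submodules $\mathcal Y^\pm\cap V^\pm$.
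- An *intrinsic subspace* is a subset $\mathcal I\subset X^+$ such that $\mathcal I\cap a^\top$ is empty or an affine subspace for every $a\in X^-$. If $o^+\in\mathcal I$, its affine part is $I=\mathcal I\cap V^+$. The *associated subspace* $(\mathcal I,\bigcup_{p\in\mathcal I}p^\top)$ then has affine part $(I,V^-)$.

## 2. The known result and what is new

Theorem 5.6 of [BL] asserts the following.

1. The affine part of a subspace through the base point is a subpair. The affine part of an intrinsic subspace through $o^+$ is an inner ideal.
2. For a friendly subpair $W$, the pair $(G_Wo^+,G_Wo^-)$ is a subspace with affine part $W$. For a friendly inner ideal $I$, the set $G_Io^+$ is an intrinsic subspace with affine part $I$.

The proof of (1) uses the equivalence between Jordan pairs and generalized projective geometries [B02], together with third-order tangent bundles. The proof of (2) uses the fractional quadratic action of $G$ [BN04, Theorem 2.8] and an induction on word length adapted from [BN05, Lemma 5.4]. I know of no other proof; the survey [B07, §4.1] refers back to [BL].

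Two steps of that proof do not follow from the stated hypotheses. In (1), a subspace is assumed to extend to the dual numbers $K[\varepsilon]$, where $\varepsilon^2=0$. In (2), for $g\in G_W$ with $go^+\top\, o^-$, the invertible *denominator*

$$d_g=\mathrm{pr}_1\circ g^{-1}|_{V^+}$$

is shown to map $W^+$ into itself, and the same is then used for $d_g^{-1}$. We call $W$ *inverse-closed* if $d_g^{-1}W^+\subset W^+$ for all such $g$.

**Theorem.**

**(A)** *For every inner ideal $I$, the set $G_Io^+$ is an intrinsic subspace with affine part $I$.*

**(B)** *Let $W$ be the affine part of a subspace through the base point. Then $Q(x)w\in W^\pm$ for every quasi-invertible $(x,w)\in W^\pm\times W^\mp$. Hence $W$ is a subpair if either*

- *(a) $W$ is friendly in $V$, or*
- *(b) $W\oplus\varepsilon W$ is the affine part of a subspace of the geometry of $\mathfrak g\otimes K[\varepsilon]$.*

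*Likewise, the affine part $I$ of an intrinsic subspace through $o^+$ is an inner ideal if $V$ is friendly, or if $I\oplus\varepsilon I$ is the affine part of an intrinsic subspace over $K[\varepsilon]$.*

**(C)** *Let $W$ be any subpair. Then $(G_Wo^+,G_Wo^-)$ is a subspace with affine part $W$ if and only if $W$ is inverse-closed.*

This compares with the printed theorem as follows.

- Part (A) is the inner ideal assertion of (2), with friendliness removed.
- Both assertions of (1) are false as printed (Example 1). Case (b) proves them under the scalar extension assumption implicit in [BL], which is needed here only to first order. Case (a) needs no scalar extension. It is automatic for Banach pairs and for finite-dimensional pairs over infinite fields, because there $B(x,\lambda w)$ is invertible for some scalar $\lambda\ne0$.
- The subpair assertion of (2) is false as printed (Example 2). Part (C) proves it for exactly those subpairs, friendly or not, for which it is true. Section 5 shows that these include all subpairs when $V^+$ is finitely generated.

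The proof uses only the facts recalled in Section 1.

Some of its ingredients are known. The Euler operator is used to compute coordinates in [BN04]. The factorization in §3.4 is the usual big cell decomposition [L95, BN04]. Dual numbers and products of dilations are basic tools of [B02]. For Grassmannians, [BL, Theorem 3.11] recovers $Q$ from a midpoint formula of [B04], which suggested the halving in §3.3.

## 3. Proof of the theorem

### 3.1. Two observations

**(F1)** *If $g\in G$ fixes $o^-$, then $go^+=e^zo^+$ with $z=-\mathrm{pr}_1(gE)$.*

Indeed, $go^+$ is transversal to $go^-=o^-$, so $go^+=e^zo^+$ for some $z\in V^+$. The automorphism $k=e^{-z}g$ fixes both flags $o^\pm$, so it preserves the grading. Thus $\operatorname{ad}(kE)=\operatorname{ad}E$, and $kE\in\mathfrak g_0$. Therefore $gE=e^zkE=kE-z$ has degree one component $-z$.

**(F2)** *If $W$ is a subpair, then $G_W$ preserves the graded submodule*

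$$\mathfrak h=W^+\oplus\bigl(KE+[W^+,W^-]\bigr)\oplus W^-.$$

*In particular, $\mathrm{pr}_{\pm1}(gE)\in W^\pm$ for all $g\in G_W$.*

Indeed, $\mathfrak h$ is stable under $\operatorname{ad}W^\pm$ by the definition of a subpair.

### 3.2. Proof of (A)

Put $\mathcal I=G_Io^+$. Suppose $a\in X^-$ is transversal to $p=go^+$, where $g\in G_I$. Then $g^{-1}a=e^yo^-$ for some $y\in V^-$. Replacing $g$ by $ge^y\in G_I$, we get

$$(p,a)=(go^+,go^-).$$

If $a=o^-$, then (F1) and (F2) give $p=-\mathrm{pr}_1(gE)\in I$. Since clearly $I\subset\mathcal I$, we obtain $\mathcal I\cap V^+=I$. For general $a$ it follows that

$$\mathcal I\cap a^\top=g(\mathcal I\cap V^+)=g(I),$$

which is an affine subspace of $a^\top$. ∎

### 3.3. Proof of (B)

**Lemma 1.** *Let $\mathcal Y$ be a subspace through the base point. Let $y\in V^-$ with $e^yo^-\in\mathcal Y^-$. If $q\in\mathcal Y^+$ is transversal to both $o^-$ and $e^yo^-$, then $e^{-y}q\in\mathcal Y^+$.*

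*Proof.* We halve $q$ in the chart of $y$ and double the result in the chart of $-y$.

Let $\delta$ be the automorphism acting on $\mathfrak g_i$ by $2^{-i}$. It fixes $o^\pm$, acts on the chart $V^+$ by halving, and satisfies $\delta e^{-y}=e^{-2y}\delta$. In the chart of $e^{\pm y}o^-$ with origin $o^+$, halving is therefore given by $e^{\pm y}\delta e^{\mp y}$. So $\mathcal Y^+$ contains

$$q'=e^y\delta e^{-y}q=e^{-y}\delta q .$$

Since $\delta q\top o^-$, the point $q'$ is transversal to $e^{-y}o^-$. This flag lies in $\mathcal Y^-$, because $\mathcal Y^-\cap V^-$ is a submodule. Doubling $q'$ in its chart shows that $\mathcal Y^+$ contains $e^{-y}\delta^{-1}e^yq'=e^{-y}q$. ∎

Now let $\mathcal Y$ have affine part $W$, and let $(x,w)\in W^+\times W^-$ be quasi-invertible. By the definition of transversality, $go^-\top\, o^+$ holds exactly when $\mathrm{pr}_1\circ g|_{V^+}$ and $\mathrm{pr}_{-1}\circ g^{-1}|_{V^-}$ are bijective. For $g=e^xe^w$ these maps are $B(x,w)$ and $B(w,x)$. Hence

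$$e^xe^wo^-=e^yo^-\quad\text{for some }y\in V^-. \tag{$*$}$$

Since $x\in W^+$, the translated subspace $e^x\mathcal Y$ contains the base point, and $e^x\mathcal Y^+\cap V^+=W^+$. It also contains the flag $(*)$ and the point $q=e^xo^+$. This point is transversal to both $o^-$ and the flag $(*)$. By Lemma 1, $e^{-y}q\in e^x\mathcal Y^+$.

The element $u=e^{-y}e^xe^w$ fixes $o^-$ and sends $o^+$ to $e^{-y}q$. So (F1) shows that $W^+$ contains

$$-\mathrm{pr}_1(uE)=-\mathrm{pr}_1\bigl(e^x(E+w)\bigr)=x-Q(x)w .$$

Thus $Q(x)w\in W^+$. The statement with the signs exchanged is dual.

In case (a), linearity in $w$ gives $Q(x)W^\mp\subset W^\pm$ for all $x\in W^\pm$.

In case (b), take any $x\in W^\pm$ and $w\in W^\mp$. The pair $(x,\varepsilon w)$ is quasi-invertible, since $B(x,\varepsilon w)\equiv1$ modulo $\varepsilon$. The result just proved, applied over $K[\varepsilon]$, gives $\varepsilon Q(x)w\in W^\pm\oplus\varepsilon W^\pm$. Hence $Q(x)w\in W^\pm$.

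For an intrinsic subspace, apply these two arguments to the associated subspace, with $x\in I$ and $w\in V^-$. ∎

### 3.4. Proof of (C)

Let $g\in G_W$ with $go^+\top\, o^-$. Write $go^+=e^xo^+$ and $g^{-1}o^-=e^{-y}o^-$, with $x\in V^+$ and $y\in V^-$. Then $k=e^{-x}ge^{-y}$ fixes $o^\pm$, so it preserves the grading. We have

$$g=e^xke^y,\qquad d_g=k^{-1}|_{V^+}.$$

**Lemma 2.** *We always have $k^{-1}W^+\subset W^+$ and $kW^-\subset W^-$. The following four conditions are equivalent:*

$$kW^+=W^+,\qquad kW^-=W^-,\qquad x\in W^+,\qquad y\in W^-.$$

*Proof.* For $w\in W^-$, (F2) shows that $kw=\mathrm{pr}_{-1}(gw)$ and $ky=\mathrm{pr}_{-1}(gE)$ lie in $W^-$. So $kW^-\subset W^-$, and equality implies $y\in W^-$. The dual argument for $g^{-1}$ shows that $k^{-1}W^+\subset W^+$, and that equality implies $x\in W^+$.

If $y\in W^-$, then $ge^{-y}\in G_W$ fixes $o^-$, so $x\in W^+$ by (F1) and (F2). Dually, $x\in W^+$ implies $y\in W^-$. When both hold, $k\in G_W$, so $kW^\pm=W^\pm$ by (F2). ∎

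Put $\mathcal W^\pm=G_Wo^\pm$. As $g$ varies, $x$ runs through $\mathcal W^+\cap V^+$ and $-y$ runs through $\mathcal W^-\cap V^-$. These two sets contain $W^+$ and $W^-$ respectively. By Lemma 2, they equal $W^+$ and $W^-$ if and only if $W$ is inverse-closed.

Suppose this holds, and let $a=go^\mp\in\mathcal W^\mp$, now with $g\in G_W$ arbitrary. Then

$$\mathcal W^\pm\cap a^\top=g(\mathcal W^\pm\cap V^\pm)$$

is a nonempty affine subspace. So $(\mathcal W^+,\mathcal W^-)$ is a subspace. ∎

The proof of the theorem is complete.

## 4. Counterexamples to the printed statement

Take $K=\mathbb R$, a commutative real algebra $R$, and $\mathfrak g=\mathfrak{sl}_2(R)$ with $E=\operatorname{diag}(\frac12,-\frac12)$. Then $V^\pm=R$, $Q(x)y=-x^2y$ and $B(x,y)=(1+xy)^2$. The automorphisms $e^x$ and $e^y$ are conjugation by the upper and lower elementary matrices.

The stabilizers of $o^+$ and $o^-$ in $SL_2(R)$ are the lower and upper triangular groups. So $X^+$ and $X^-$ are the orbits of $(0:1)$ and $(1:0)$ in the projective line over $R$, and $e^xo^+=(x:1)$. Two points are transversal exactly when the determinant of their unimodular representatives is a unit.

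**Example 1: both assertions of (1) fail.** Let $R=\mathbb R[t]$ and $\mathcal I=\{(\lambda t:1):\lambda\in\mathbb R\}$.

Suppose the chart of $(\alpha:\beta)$ contains two points of $\mathcal I$, with parameters $\lambda\ne\mu$. Then $\alpha-\beta\lambda t$ and $\alpha-\beta\mu t$ are units, hence constants. This forces $\beta=0$, so the chart is $V^+$.

Every other chart therefore meets $\mathcal I$ in at most one point, and $\mathcal I$ is intrinsic. Its affine part $\mathbb Rt$ does not contain $Q(t)1=-t^2$, so it is not an inner ideal. The affine part $(\mathbb Rt,R)$ of the associated subspace is not a subpair.

**Example 2: the subpair assertion of (2) fails.** Let $R=\mathbb R(s,t)$, let $A\subset R$ be the local ring of functions regular at the origin, and let $W=(A,A)$. For $x,w\in A$, the element $1+\lambda xw$ is a unit of $A$ for some real $\lambda\neq0$. So $W$ is friendly, and in the same way so is $V$.

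Each point of $G_Wo^+$ is a column of a matrix in $SL_2(A)$. As $A$ is local, one of its coordinates is a unit of $A$. Hence every $f\in G_Wo^+\cap V^+$ satisfies $f\in A$ or $1/f\in A$.

Taking $x=1$ and $y=c-1$ gives $e^ye^xo^+=(1:c)$ for every $c\in A$. So $G_Wo^+\cap V^+$ contains $1/s$ and $1/t$, which are not in $W^+$. It does not contain their sum, since neither $(s+t)/(st)$ nor its reciprocal lies in $A$. Thus the orbit pair has the wrong affine part and is not even a subspace.

## 5. Complements

**Proposition 3.** *A subpair $W$ is inverse-closed in each of the following cases.*

1. *$W^+$ or $W^-$ is an Artinian module, for example a finite-dimensional vector space.*
2. *$V^+/W^+$ or $V^-/W^-$ is finitely generated.*
3. *$V=(J,J)$ for a unital Jordan algebra $J$, and $W=(A,A)$ for a unital subalgebra $A$ containing the inverse of each of its elements that is invertible in $J$.*

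*Proof.* By Lemma 2 it suffices to show $kW^-=W^-$ or $k^{-1}W^+=W^+$. The two are dual, so we treat the first.

In case 1, $k$ restricts to an injective endomorphism of the Artinian module $W^-$, which is therefore surjective.

In case 2, $k$ induces a surjective endomorphism of $V^-/W^-$. A surjective endomorphism of a finitely generated module over a commutative ring is injective [M, Theorem 2.4]. Hence $k^{-1}W^-\subset W^-$.

In case 3, put $b=k1\in W^-$. The map $Q(b)=kQ(1)k^{-1}$ is bijective, so $b$ is invertible in $J$, and hence in $A$. Therefore $W^-=Q(b)W^+=kQ(1)k^{-1}W^+\subset kW^-$. ∎

Finally, the correspondence can be made bijective. Call a set of points *connected* if any two of them are joined by a finite chain in the set, with consecutive points lying in a common chart.

**Proposition 4.** *If $K$ is a field and $V$ is friendly, then $I\mapsto G_Io^+$ is a bijection from the inner ideals of $V^+$ onto the connected intrinsic subspaces through $o^+$.*

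*Proof.* The map is injective by (A). Each $G_Io^+$ is connected, because $ge^yo^+=go^+$ for $y\in V^-$, while $ge^xo^+$ and $go^+$ lie in the chart of $go^-$ for $x\in I$.

For an intrinsic subspace $\mathcal J\ni o^+$, write $L(\mathcal J)$ for its affine part. Fix $x\in L(\mathcal J)$. Let $(x,y)$ be quasi-invertible and $\lambda\in K^\times$. Then $(x/\lambda,\lambda y)$ is quasi-invertible, so the dual of $(*)$ gives $e^{x/\lambda}o^+\top\, e^{-\lambda y}o^-$. By Lemma 1, $x/\lambda$ lies in $L(e^{-\lambda y}\mathcal J)$, and hence so does $x$.

By friendliness, every $v\in V^-$ is a sum of such elements $-\lambda y$. Iterating gives $x\in L(e^v\mathcal J)$. Thus $L(\mathcal J)\subset L(e^v\mathcal J)$, and applying this to $e^v\mathcal J$ and $-v$ gives equality. Also $L(e^x\mathcal J)=L(\mathcal J)$ for $x\in L(\mathcal J)$.

Now let $\mathcal I\ni o^+$ be a connected intrinsic subspace. By (B), $I=L(\mathcal I)$ is an inner ideal. We have just shown that $L(g\mathcal I)=I$ for all $g\in G_I$. So $\mathcal I$ and $G_Io^+$ agree in the chart of $go^-$ for every $g\in G_I$. By §3.2, these are all the charts that meet $G_Io^+$. Connectedness gives $\mathcal I=G_Io^+$. ∎
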